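\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
{\theorembodyfont{\rm}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}}

\newcommand{\ra}{\rightarrow}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\oM}{\overline M}

\title{Complete families of weighted pointed rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A family of smooth curves over a complete base can have only a limited
number of moduli, and it is an old problem to find the limit.
Diaz \cite{Di} proved that a complete subvariety of $M_g$ has dimension
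at most $g-2$.  Looijenga \cite{Lo} extended this to all characteristics
by showing that the tautological ring vanishes above that degree.
Whether the bound is attained is unknown for every $g\ge 4$
(see \cite{Pr} \S 5.5).  The difficulty lies in constructing examples.
The tautological ring is nonzero in degree $g-2$ \cite{Fa}, but no one has
found a complete subvariety accounting for this; see \cite{FG} for
an attempt.  The largest known examples come from towers of branched
covers and have dimension about $\log_2 g$ \cite{Za} \cite{Ch}.

In this paper we solve the corresponding problem for rational curves
with $n$ marked points of equal weight $1/k$.  Here the curve is required
to stay smooth, while as many as $k$ of the points may come together.
For $k=1$ the moduli space is affine.  For larger $k$ and $n\ge 2k+3$ it
is the complement of a closed subset of codimension $k$ in the invariant
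theory quotient $(\bP^1)^n/\!/\SL_2$, so linear sections give complete
subvarieties of dimension $k-1$.  We know of no earlier construction
which does better for large $n$.  We prove that the maximal dimension is
twice this: it equals $2k-2$, for every $n\ge 2k+1$ and in every
characteristic, and it is attained through every point of the moduli
space (Theorem \ref{thm:main}).

The upper bound is obtained by forcing collisions one at a time, in the
manner of Diaz (see \S \ref{sect:bound}).  The examples are built by adding
marked points one at a time.  Each new point is a zero of a section of
a multiple of the weighted log canonical divisor, which is trivial exactly
where the new point is forbidden to go (see \S \ref{sect:construct}).
For unweighted curves this device is due to Zaal \cite{Za} and
Choi \cite{Ch}.  They rely on a semiampleness theorem of Keel \cite{Ke2}
which holds only in positive characteristic.  In genus zero we write down
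the required sections explicitly.

We also show that the extremal subvarieties govern the intersection theory
of the moduli space.  Integration over any one of them gives a perfect
pairing on the rational Chow ring, and the intersection numbers are
given by a closed formula (Theorem \ref{thm:ring}, proved in
\S \ref{sect:ring}).  This is the structure which Faber \cite{Fa} conjectured
for the tautological ring of $M_g$, where the duality is now known to
fail \cite{Pi}.

Finally, in \S \ref{sect:examples} we compare with positive genus, where
the weights contribute at most $k$ to the dimension.  This completes the
answer for equal weights when $g\le 2$, and when $g=3$ in positive
characteristic.  Our methods do not decide the original question for
$M_g$ with $g\ge 4$.

\section{The moduli problem}

We work over an algebraically closed field of arbitrary characteristic.
Varieties are irreducible and Chow groups have rational coefficients.
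Fix integers $k\ge 1$ and $n\ge 2k+1$, and put
$\cA=(1/k,\ldots,1/k)\in\bQ^n$.

We use two results of Hassett (\cite{Has}, Theorems 2.1 and 4.1).
First, there is a smooth projective fine moduli space $\oM_{0,\cA}$, of
dimension $n-3$, for nodal curves $C$ of genus zero with smooth points
$s_1,\ldots,s_n$, such that at most $k$ of the points coincide and
$K_C+\frac1k\sum s_i$ is ample.  Second, there is a birational morphism
$\rho:\oM_{0,n}\ra \oM_{0,\cA}$.  Let
$$X_n=M_{0,n}[k]\subset \oM_{0,\cA}$$
be the open subset where $C$ is smooth.  It parametrizes $n$-tuples of
points of $\bP^1$, no $k+1$ of them equal, up to projectivity.
The universal curve
$$\pi:P_n\ra X_n$$
is a $\bP^1$-bundle with sections $s_1,\ldots,s_n$.

\begin{thm}\label{thm:main}
Every complete subvariety of $M_{0,n}[k]$ has dimension at most $2k-2$.
Every point of $M_{0,n}[k]$ lies on a complete subvariety of dimension
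$2k-2$.
\end{thm}

The case $n=2k+1$ is immediate.  A reducible $\cA$-stable curve has
at least two tails, each carrying more than $k$ points.  Hence
$X_{2k+1}=\oM_{0,\cA}$ is itself projective of dimension $2k-2$.
For general $n$, each choice of $2k+1$ of the sections defines a
{\em forgetting morphism} $X_n\ra X_{2k+1}$.

Write $\psi_i=c_1(s_i^*\omega_{\pi})$, and $\psi_S=\prod_{i\in S}\psi_i$
for $S\subset\{1,\ldots,n\}$.  We shall see that the class
$$p=\psi_i^2\in A^2(X_n)$$
does not depend on $i$.  As usual, $(-1)!!=1$.

\begin{thm}\label{thm:ring}
Assume $k\ge 2$, and let $T\subset X_n$ be a complete subvariety of
dimension $2k-2$.
\begin{enumerate}
\item The ring $A^*(X_n)$ is generated by $\psi_1,\ldots,\psi_n$.
It vanishes above degree $2k-2$, and $A^{2k-2}(X_n)$ is spanned by
$p^{k-1}$.  If $|S|=2l\le 2k-2$ then
\begin{equation}\label{eqn:socle}
p^{k-1-l}\psi_S=(-1)^l\,\frac{(2l-1)!!\,(2k-2l-1)!!}{(2k-1)!!}\;p^{k-1}.
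\end{equation}
\item We have $\int_Tp^{k-1}\ne 0$.  The forgetting morphisms
$T\ra X_{2k+1}$ are all surjective, and they have the same degree.
\item For $0\le j\le k-1$ the pairing
$$A^j(X_n)\times A^{2k-2-j}(X_n)\ra \bQ,\quad (f,g)\mapsto \int_Tfg,$$
is perfect, and both spaces have dimension
$\binom nj+\binom n{j-2}+\binom n{j-4}+\ldots$.
\end{enumerate}
\end{thm}

For $n=2k+1$ this ring is the cohomology ring of the space of equilateral
polygons \cite{HK}, whose intersection numbers were computed by Kamiyama
and Tezuka \cite{KT}.  For larger $n$ the variety $X_n$ is not complete,
and its dimension exceeds $2k-2$.

\subsection{Unordered points}

The quotient $X_n/S_n$ parametrizes binary forms of degree $n$ whose
roots have multiplicity at most $k$.  When $n=2g+2$ and the characteristic
is not two, it also parametrizes double covers of $\bP^1$ of arithmetic
genus $g$ with at worst $A_{k-1}$ singularities.  Since the quotient map
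is finite, Theorem \ref{thm:main} has the following consequence.

\begin{cor}
Let $n\ge 2k+1$.  The largest number of moduli of a complete family of
binary forms of degree $n$, with no root of multiplicity greater than $k$,
is $2k-2$.  In characteristic other than two, the same holds for complete
families of double covers of $\bP^1$ of arithmetic genus $g\ge k$ with
at worst $A_{k-1}$ singularities.
\end{cor}

\section{Bounding the dimension}\label{sect:bound}

Let $T\subset X_n$ be a subvariety.  Two indices $i$ and $j$ are equivalent
if $s_i=s_j$ over all of $T$.  The equivalence classes are called the
{\em clusters} of $T$.  Each has at most $k$ elements, so there are
at least three of them.  We write $s_A$ for the section over $T$ determined
by a cluster $A$.

\begin{prop}\label{prop:bound}
Let $T\subset X_n$ be a complete subvariety and let $A$ and $B$ be
distinct clusters of $T$.  Then
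$$\dim T\le 2k-|A|-|B|.$$
\end{prop}

\noindent {\em proof:}  We use induction on $\dim T$.  The assertion is clear
when $T$ is a point, so assume $\dim T>0$.

Suppose that neither $s_A$ nor $s_B$ meets the section of any other
cluster; in particular they do not meet each other.  Choose a third
cluster $C$.  The three disjoint sections $s_A,s_B,s_C$ identify $P_n|T$
with $\bP^1\times T$, and become $0,\infty,1$ respectively.  Each $s_j$ with
$j\notin B$ avoids $\infty$, so it is a regular function on the complete
variety $T$ and hence is constant.  Then $T$ is a point, contrary to our
assumption.

After interchanging $A$ and $B$ if necessary, we may therefore assume that
$s_A$ meets $s_j$ for some $j\notin A$.  The locus $s_A=s_j$ is a nonempty
effective Cartier divisor on $T$.  Let $T'$ be one of its irreducible
components and $A'$ the cluster of $T'$ containing $A\cup\{j\}$.
If $B\not\subset A'$, let $B'$ be the cluster of $T'$ containing $B$.
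If $B\subset A'$, let $B'$ be any cluster of $T'$ other than $A'$.
In both cases $|A'|+|B'|\ge |A|+|B|+1$, and induction gives
$$\dim T-1=\dim T'\le 2k-|A|-|B|-1.\quad\square$$

Since $|A|,|B|\ge 1$, this proves the first assertion of
Theorem \ref{thm:main}.

\section{Construction of complete families}\label{sect:construct}

For each $I\subset\{1,\ldots,n\}$ with $|I|=k$, put
$$Z_I=\bigcap_{i\in I}s_i\subset P_n,$$
and let $Z$ be the union of the $Z_I$.  A further marked point may be placed
anywhere on the curve except where $k$ points already coincide.  Thus
\begin{equation}\label{eqn:open}
X_{n+1}=P_n\setminus Z.
\end{equation}
We shall contract each $Z_I$ to a point using the invertible sheaf
$$L=\omega_{\pi}^k(s_1+\ldots+s_n),$$
which has degree $n-2k>0$ on the fibers of $\pi$.

\subsection{Preliminaries on logarithmic forms}

For $i\ne j$ there is a global section $\omega_{ij}$ of
$\omega_{\pi}(s_i+s_j)$, given by
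$$\omega_{ij}=\frac{(x_i-x_j)\,dz}{(z-x_i)(z-x_j)}.$$
Here $z$ is an affine coordinate on the fibers, chosen locally over $X_n$
so that the sections $s_i$ have finite coordinates $x_i$.
Where $x_i\ne x_j$, this is the unique relative differential with
simple poles at $s_i$ and $s_j$ and residues $1$ and $-1$, so the local
expressions agree.  As a section of $\omega_{\pi}(s_i+s_j)$, it vanishes
identically on the fibers where $x_i=x_j$, and nowhere else.

A {\em matching} is a set $m$ of $k$ disjoint pairs $(i,j)$ with
$1\le i<j\le n$.  We regard
$$\omega_m=\prod_{(i,j)\in m}\omega_{ij}$$
as a section of $L$.  In the local frame $dz^k/\prod_{l=1}^n(z-x_l)$ it is
$$\prod_{(i,j)\in m}(x_i-x_j)\prod_{l\text{ unmatched}}(z-x_l),$$
a product of differences of the kind familiar from classical
invariant theory \cite{Kem}.  Its zero locus consists of the unmatched
sections and the fibers in which some matched pair coincides.

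\begin{prop}\label{prop:contract}
The sections $\omega_m$ generate $L$.  The resulting morphism
$\phi$ from $P_n$ to a projective space maps each $Z_I$ to a point $q_I$,
and $\phi^{-1}(q_I)=Z_I$ as sets.
\end{prop}

\noindent {\em proof:}  Let $z\in P_n$, and let $J$ be any set of $2k$
indices containing all those $i$ for which $s_i$ passes through $z$.
Such sets exist because there are at most $k$ of these $i$.  We claim that
some matching $m$ of the elements of $J$ satisfies $\omega_m(z)\ne 0$.
List the elements of $J$ so that indices of points which coincide in the
fiber through $z$ are consecutive.  For $a=1,\ldots,k$, pair the $a$th
element of the list with the $(a+k)$th.  No $k+1$ points coincide, so the two
points of each pair are distinct.  No unmatched section passes
through $z$.  This proves the claim and the first assertion.

The sections $s_l$ with $l\notin I$ are disjoint from $Z_I$.  Taking
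residues therefore gives an isomorphism
$$L|Z_I\simeq\bigotimes_{i\in I}\omega_{\pi}(s_i)|Z_I\simeq\cO_{Z_I}.$$
If $m$ pairs each element of $I$ with an element outside $I$, then
$\omega_m|Z_I$ corresponds to the constant $\pm1$.  Otherwise $m$ leaves an
element of $I$ unmatched or pairs two of them with each other, and
$\omega_m|Z_I=0$.  Hence $\phi$ is constant on $Z_I$.

Finally, let $z\notin Z_I$ and choose $i\in I$ with $z\notin s_i$.
Since $n\ge 2k+1$, we may take the set $J$ above so that $i\notin J$.
The resulting section $\omega_m$ vanishes on $s_i\supset Z_I$ but not at $z$.
Thus $\phi(z)\ne q_I$.  $\square$

\subsection{Adding a point}

\begin{prop}\label{prop:lift}
Let $T\subset X_n$ be a complete subvariety, and let $z\in X_{n+1}$ be
a point lying over $T$.  Then there is a complete subvariety
$T'\subset X_{n+1}$ with
$$z\in T',\quad \pi(T')\subset T,\quad \dim T'=\dim T.$$
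\end{prop}

\noindent {\em proof:}  The variety $P_T=\pi^{-1}(T)\subset P_n$ is complete
of dimension $\dim T+1$.  Since $L$ has positive degree on the fibers,
there is a point $z'\in P_T$ with $\phi(z')\ne\phi(z)$.  By
(\ref{eqn:open}) and Proposition \ref{prop:contract}, the point $\phi(z)$
is also different from each $q_I$.  Choose a hyperplane through $\phi(z)$
which misses $\phi(z')$ and the finitely many points $q_I$.  Its preimage
in $P_T$ is an effective Cartier divisor which contains $z$ and is
disjoint from $Z$.  Take $T'$ to be an irreducible component of this
divisor through $z$.  $\square$

We now prove the second assertion of Theorem \ref{thm:main} by
induction on $n$.  For $n=2k+1$ we take $X_{2k+1}$ itself.  Given
$z\in X_{n+1}$, its image in $X_n$ lies on a complete subvariety of
dimension $2k-2$, and Proposition \ref{prop:lift} gives one through $z$.
This finishes the proof of Theorem \ref{thm:main}.  $\square$

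The same arguments allow two of the points to be heavier than the others.

\begin{cor}
Let $1\le u,v\le k$ be integers, and consider weights
$$(u/k,\ v/k,\ 1/k,\ldots,1/k)$$
with sum greater than two.  The maximal dimension of a complete subvariety
of the moduli space of smooth rational curves with these weights
is $2k-u-v$.
\end{cor}

\noindent {\em proof:}  Let the sum of the weights be $n/k$.  The moduli space
is the closed subvariety $Y_n\subset X_n$ defined by
$$s_1=\ldots=s_u,\quad s_{u+1}=\ldots=s_{u+v}.$$
Any subvariety of $Y_n$ has two distinct clusters whose union contains
$\{1,\ldots,u+v\}$, so the upper bound follows from
Proposition \ref{prop:bound}.  The variety $Y_{2k+1}$ is complete of
dimension $2k-u-v$, and Proposition \ref{prop:lift} carries complete
subvarieties of $Y_n$ to complete subvarieties of $Y_{n+1}$ of the same
dimension.  $\square$

\section{Intersection theory}\label{sect:ring}

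In this section we assume $k\ge 2$ and prove Theorem \ref{thm:ring}.

\subsection{Generators}

Put $K=c_1(\omega_{\pi})$.  The divisor $K+2s_i$ has degree zero on the
fibers of $\pi$, and restricts to $-\psi_i$ on $s_i$.  Hence
$$2s_i=-K-\pi^*\psi_i.$$
We also have $s_i\cdot(K-\pi^*\psi_i)=0$, and therefore
$K^2=\pi^*\psi_i^2$.  Since $\pi^*$ is injective, $p=\psi_i^2$ is
independent of $i$.  The divisor $D_{ij}\subset X_n$ where $s_i=s_j$ has class
\begin{equation}\label{eqn:diag}
D_{ij}=s_j^*s_i=-\tfrac12(\psi_i+\psi_j).
\end{equation}
If $|I|=k+1$ and $i\in I$, the divisors $D_{ij}$ with $j\in I\setminus\{i\}$
have empty intersection.  Expanding their product and using $\psi_i^2=p$,
we obtain the relation
\begin{equation}\label{eqn:rel}
r_I:=\sum_{\substack{S\subset I\\ |S|\equiv k \ (\mathrm{mod}\ 2)}}
p^{(k-|S|)/2}\,\psi_S=0.
\end{equation}

\begin{prop}\label{prop:span}
The ring $A^*(X_n)$ is spanned by the classes $p^a\psi_S$ with
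$|S|\le k-1$.  In particular, it is spanned by classes pulled back under
the forgetting morphisms $X_n\ra X_{2k+1}$.
\end{prop}

\noindent {\em proof:}  Stratify $X_n$ according to which of the points
coincide.  Each stratum is isomorphic to some $M_{0,r}$, an open subset of
an affine space.  By excision, the closures of the strata span $A^*(X_n)$.
Each closure is a transverse intersection of divisors $D_{ij}$, so
(\ref{eqn:diag}) shows that the $\psi_i$ generate the ring.

Modulo $p$, relation (\ref{eqn:rel}) says that the sum of the $\psi_S$ over
the $k$-element subsets $S\subset I$ is zero.  For $n\ge 2k+1$ the
inclusion matrix between $k$-element and $(k+1)$-element subsets of
$\{1,\ldots,n\}$ has rank $\binom nk$ over $\bQ$ \cite{Go}.
Thus $\psi_S$ is divisible by $p$ whenever $|S|\ge k$, and the first
assertion follows by induction on the degree.  A forgetting morphism does
not change the underlying curve, so it is compatible with the classes
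$\psi_i$ and $p$.  This gives the second assertion.  $\square$

Since $\dim X_{2k+1}=2k-2$, it follows that $A^j(X_n)=0$ for $j>2k-2$.

The intersection pairing on $A^*(\oM_{0,2k+1})$ is perfect \cite{Ke1}.
The same is then true for $A^*(X_{2k+1})$.  Indeed, if $f$ is numerically
trivial then so is $\rho^*f$, by the projection formula, and hence
$f=\rho_*\rho^*f=0$.

\subsection{The top degree}

We first compute on $X_{2k+1}$.  By symmetry, the number
$$m_l=\int_{X_{2k+1}}p^{k-1-l}\psi_S,\quad |S|=2l,\quad 0\le l\le k-1,$$
depends only on $l$.  The $m_l$ are not all zero, by
Proposition \ref{prop:span}.  Define a linear functional $\mu$ on
polynomials in $x$ of degree at most $2k-1$ by
$$\mu(x^{2l})=m_l,\quad \mu(x^{2l+1})=0.$$
To integrate a homogeneous polynomial of degree $2k-2$ in the $\psi_i$,
we reduce it to a multilinear polynomial by setting $\psi_i^2=1$,
replace each $\psi_i$ by $x$, and apply $\mu$.

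Take $I=\{1,\ldots,k+1\}$ and a set $S$ disjoint from $I$ with
$|S|=s\le k-2$.  The reduction of $r_I\psi_S\psi_1^{k-2-s}$ is the even
part of the reduction of
$$\psi_1^{k-2-s}\psi_S\prod_{i\in I}(1+\psi_i).$$
The factor $\psi_1^{k-2-s}$ may be dropped, because $\psi_1(1+\psi_1)$
reduces to $1+\psi_1$.  Hence (\ref{eqn:rel}) gives
\begin{equation}\label{eqn:mu}
\mu\big((1+x)^{k+1}G(x)\big)=0\quad\text{whenever }\deg G\le k-2.
\end{equation}
These are $k-1$ independent conditions on $m_0,\ldots,m_{k-1}$.  For if
$(1+x)^{k+1}G$ is odd, it is divisible by $(1-x^2)^{k+1}$, which forces
$G=0$ for reasons of degree.  So (\ref{eqn:mu}) determines $\mu$ up to
a scalar.

Now consider the functional
$$\mu_0(F)=\Res_{x=1}\frac{F(x)+F(-x)}{(1-x^2)^{k+1}}\,dx.$$
It vanishes on odd polynomials, and $\mu_0(1)\ne 0$.
For $F=(1+x)^{k+1}G$, the term involving $F(-x)$ is regular at $x=1$.
The other term is $G\,dx/(1-x)^{k+1}$, which has no residue when
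$\deg G<k$.  Therefore $\mu$ is a nonzero multiple of $\mu_0$, and
$m_0\ne0$.  The exact form $d\big(x^{2l+1}(1-x^2)^{-k}\big)$ has
no residue, which yields
$$(2l+1)m_l+(2k-2l-1)m_{l+1}=0,\quad 0\le l\le k-2.$$
This proves (\ref{eqn:socle}) on $X_{2k+1}$.  It follows on $X_n$ by
pulling back.  Together with Proposition \ref{prop:span}, this gives the first
part of Theorem \ref{thm:ring}.

Let $T\subset X_n$ be complete of dimension $2k-2$, and let $H$ be the
restriction to $X_n$ of an ample class on $\oM_{0,\cA}$.  Then $H^{2k-2}$
is a multiple of $p^{k-1}$ and has positive degree on $T$.  Thus
$\int_Tp^{k-1}\ne0$.  By the projection formula, each forgetting morphism
$T\ra X_{2k+1}$ has degree
$$\frac1{m_0}\int_Tp^{k-1}\ne 0.$$
This gives the second part.  Such $T$ exist by Theorem \ref{thm:main}, so
$p^{k-1}\ne0$ in $A^*(X_n)$.

\subsection{Duality}

Fix $j\le k-1$.  Let $W_j$ be the space of rational-valued functions on
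$\{\pm1\}^n$ spanned by the monomials $y_S=\prod_{i\in S}y_i$ with $|S|\le j$,
where $y_1,\ldots,y_n$ are the coordinates.

For real $\alpha>0$, choose $x\in[-1,1]$ with density proportional to
$(1-x^2)^{\alpha-1}$, and then choose the signs $y_i$ independently with
mean $x$.  Let $E_{\alpha}$ denote the resulting expectation.  Then
$E_{\alpha}(y_S)=0$ for $|S|$ odd, and
$$E_{\alpha}(y_S)=
\frac{(2l-1)!!}{(2\alpha+1)(2\alpha+3)\cdots(2\alpha+2l-1)}
\quad\text{for }|S|=2l.$$
These are rational functions of $\alpha$ with no poles at integers,
so they also define a linear functional $E_{-k}$.  For $l\le k-1$, the
value $E_{-k}(y_S)$ is the coefficient in (\ref{eqn:socle}).

\begin{prop}\label{prop:form}
The bilinear form $E_{-k}(fg)$ is nondegenerate on $W_j$.
\end{prop}

\noindent {\em proof:}  Put $\sigma=y_1+\ldots+y_n$.  For $0\le r\le j$, put
$$h_r=(y_1-y_2)(y_3-y_4)\cdots(y_{2r-1}-y_{2r}).$$
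The $S_n$-translates of $h_r$ span the absolutely irreducible
representation $\cH_r$ associated with the partition $(n-r,r)$.
By Young's rule, $W_j$ is the sum of $j-r+1$ copies of $\cH_r$, for
$r=0,\ldots,j$.  On the support of $h_r$, the function $\sigma$ agrees with
the sum $\sigma'$ of the last $N=n-2r$ coordinates, and it takes
$N+1>j-r$ values there.  Hence the functions $h_r\sigma^t$ with
$0\le t\le j-r$ are independent, and
$$W_j=\bigoplus_{r=0}^j\cH_r\otimes\bQ[\sigma]_{\le j-r}.$$
Our form is $S_n$-invariant.  By Schur's lemma the summands are orthogonal,
and on the $r$th summand the form is the tensor product of a positive
definite form on $\cH_r$ with
$$(F,G)\mapsto E_{-k}\big(h_r^2F(\sigma)G(\sigma)\big).$$
It suffices to show that this last form is nondegenerate on polynomials
of degree at most $j-r$.

Let $\alpha>0$ and $\beta=\alpha+r$.  Conditioning on $x$, we find
$$E_{\alpha}\big(h_r^2F(\sigma)G(\sigma)\big)=
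2^r\prod_{i=0}^{r-1}\frac{2\alpha+2i}{2\alpha+2i+1}\cdot
E_{\beta}\big(F(\sigma')G(\sigma')\big).$$
Under $E_{\beta}$, the variable $(\sigma'+N)/2$ has the beta-binomial
distribution with parameters $(N;\beta,\beta)$.  Its orthogonal polynomials
are the Hahn polynomials with both parameters equal to $\beta-1$.
By their three-term recurrence (\cite{KLS} \S 9.5), the monic orthogonal
polynomial of degree $t\le N$ in $\sigma'$ has squared norm
$b_1b_2\cdots b_t$, where
$$b_s=\frac{s\,(N-s+1)\,(N+2\beta+s-1)\,(2\beta+s-2)}
{(2\beta+2s-3)(2\beta+2s-1)}.$$
So the Gram determinant of $1,\sigma',\ldots,(\sigma')^{j-r}$ under
$E_{\beta}$ is $\prod_{t=1}^{j-r}b_1\cdots b_t$.

These are identities of rational functions in $\alpha$, and we may set
$\alpha=-k$.  All the denominators become odd integers.  The factors
$2\alpha+2i$ are nonzero because $i<r<k$.  For $1\le s\le j-r$ we have
$$N-s+1>0,\quad N+2\beta+s-1=n-2k+s-1>0,$$
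$$2\beta+s-2\le r-k-3<0.$$
Thus no factor vanishes.  $\square$

Let $V_j\subset W_j$ be spanned by the $y_S$ with $|S|\equiv j \pmod 2$.
Even and odd functions are orthogonal, so the form of
Proposition \ref{prop:form} is nondegenerate on $V_j$.  The map
$$V_j\ra A^j(X_n),\quad y_S\mapsto p^{(j-|S|)/2}\psi_S,$$
is surjective.  Denote it by $f\mapsto\tilde f$.  Formula (\ref{eqn:socle})
says that
$$p^{k-1-j}\tilde f\tilde g=E_{-k}(fg)\,p^{k-1}.$$
It follows that $V_j\simeq A^j(X_n)$ and that the multiplication map
\begin{equation}\label{eqn:mult}
p^{k-1-j}:A^j(X_n)\ra A^{2k-2-j}(X_n)
\end{equation}
is injective.  Moreover, integration over $T$ pairs $A^j(X_n)$ perfectly
with the image of (\ref{eqn:mult}).

It remains to see that (\ref{eqn:mult}) is surjective.  For $n=2k+1$
its source and target have the same dimension, since the intersection
pairing on $X_{2k+1}$ is perfect.  For general $n$, the target is spanned by
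classes pulled back from $X_{2k+1}$ (Proposition \ref{prop:span}), and we
have just shown that each of these is divisible by $p^{k-1-j}$.
This finishes the proof of Theorem \ref{thm:ring}.  $\square$

\section{Examples}\label{sect:examples}

\subsection{Surfaces without triple points}

Take $k=2$.  Then $X_5=\oM_{0,5}$ is the del Pezzo surface of degree five.
Starting from $x_1,\ldots,x_5$, we choose each new point $x_{n+1}$ to be a
zero of a quadratic differential
$$\sum_m c_m\,\omega_m$$
with general constant coefficients.  This gives, for every $n$, a complete
two-dimensional family of $n$ points on $\bP^1$ in which three points never
meet.  If $T$ is any such surface and $\delta$ is its degree over
$\oM_{0,5}$, then Theorem \ref{thm:ring} gives
$$\int_T\psi_i^2=-3\delta,\quad \int_T\psi_i\psi_j=\delta,\quad
\int_TD_{ij}^2=-\delta,\quad \int_TD_{ij}D_{ab}=\delta$$
for distinct $i,j,a,b$.  In particular, every pair of points collides
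somewhere on $T$.  Outside characteristic two, taking double covers gives
complete surfaces of nodal double covers of $\bP^1$ in every arithmetic
genus $g\ge2$, and there are no such threefolds.

\subsection{Curves of positive genus}

Let $M_{g,n}[k]$ be the coarse moduli space of smooth curves of genus $g$
with $n$ points, at most $k$ of which coincide.  Let $d_{g,n}[k]$ be the
maximal dimension of a complete subvariety.  For $g\ge2$, let $d_g$ be the
corresponding number for $M_g$.  Recall that $d_2=0$ and $d_3=1$.

\begin{prop}
Assume $n\ge k$.  Then $d_{1,n}[k]=k-1$.  For $g\ge 2$ we have
$$d_{g,n}[k]\le d_g+k,$$
with equality if $g=2$ or if the characteristic is positive.
\end{prop}

\noindent {\em proof:}  Fix a smooth projective curve $C$ and a closed
subvariety $T\subset C^n$ on which no $k+1$ coordinates coincide.  We claim
that $\dim T\le k+1-|A|$ for each cluster $A$ of $T$.  This is clear if
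$\dim T\le1$.  Suppose that the coordinate $x_A$ meets no $x_j$ with
$j\notin A$.  If $x_A$ is constant, then each such $x_j$ omits a point and is
constant.  If $x_A$ is not constant, then no map $(x_A,x_j):T\ra C^2$ is
surjective, so each $x_j$ is algebraic over $x_A$.  In both cases
$\dim T\le1$.  Otherwise we restrict to a component of a divisor
$x_A=x_j$ and use induction, as in Proposition \ref{prop:bound}.

Thus $\dim T\le k$.  Applying this to the fibers of $M_{g,n}[k]\ra M_g$
gives the upper bound for $g\ge 2$.  For $g=1$ the $j$-invariant is constant
on a complete family and translations account for one dimension, so the
bound is $k-1$.

For the lower bounds, suppose we have a smooth family of curves $C\ra B$ over
a complete variety, and a complete variety $T_1\ra B$ over which the
family has $n$ disjoint sections.  Suppose also that the first section
induces a surjection $T_1\ra C$.  Divide the $n$ labels into $k$ nonempty
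groups.  Over the $k$-fold fiber product of $T_1$ over $B$, mark the $a$th group
with the first few sections coming from the $a$th factor.  At most $k$
points coincide, and the first points of the $k$ groups move independently.
We obtain a complete family in which the points contribute $k$ moduli
when $g\ge2$, and $k-1$ when $g=1$.

For an elliptic curve $E$, take $B$ to be a point, $T_1=E$, and the
sections $x+a_i$, where $a_1=0,a_2,\ldots,a_n$ are distinct.
For $g=2$ in characteristic zero we follow
Gonz\'alez D\'{\i}ez and Harvey \cite{GH}.  Take a curve $C$ with a
nonconstant map $f:C\ra E$, and let $T_1$ be a one-dimensional component of
$$\{(x_1,\ldots,x_n)\in C^n: f(x_i)=f(x_1)+a_i\}.$$

In positive characteristic we use the lifting argument of \cite{Za}
and \cite{Ch}.  Let $C\ra B$ be a smooth family over a finite cover of a
complete subvariety of $M_g$ of dimension $d_g$.  Start with $T_1=C$ and the
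diagonal section.  Keel proved that in positive characteristic
$\omega_{\pi}(s_1+\ldots+s_r)$ is semiample on the universal stable
$r$-pointed curve (\cite{Ke2} \S 4).  This sheaf is trivial along the
sections and has positive degree on the fibers.  So a general section of a
suitable power cuts out a divisor which dominates $T_1$ and is disjoint from
$s_1,\ldots,s_r$.  Replacing $T_1$ by a dominating component of this divisor
adds one more disjoint section, and we repeat until there are $n$.  $\square$

\begin{prob}
Find the maximal dimension of a complete family of smooth rational curves
for arbitrary weight data $(a_1,\ldots,a_n)$.
\end{prob}

The construction of \S \ref{sect:construct} uses the fact that the clusters
which a new point must avoid all have weight exactly one.  For general
weights this is no longer so.

\end{document}
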